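# A short proof of uniqueness of weak solutions for the defocusing energy-critical NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Holmer and Shen recently proved that every $L^\infty_tH^1_x$ distributional solution of the defocusing energy-critical nonlinear Schrödinger equation on $\mathbb R^3$, $\mathbb T^3$, $\mathbb R^4$ or $\mathbb T^4$ is the strong solution. We give a short proof, the same for all four domains. It starts from the known Lipschitz dependence of strong solutions on their data in $H^1$. Beyond that, it uses only calculus and the inequalities of Hölder and Sobolev.

## 1. Introduction

Let $\Lambda$ be $\mathbb R^d$ or $\mathbb T^d$ with $d\in\{3,4\}$, and let $p=\frac{d+2}{d-2}\in\{5,3\}$. We consider

$$
i\partial_tu=-\Delta u+F(u),\qquad F(z)=|z|^{p-1}z. \tag{NLS}
$$

A *weak solution* on an open interval $I$ is a function $u\in L^\infty_{\rm loc}(I;H^1(\Lambda))$ that solves (NLS) in the sense of distributions. As usual, we take its weakly continuous representative. Neither strong continuity nor an energy inequality is assumed.

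Global strong solutions were constructed by Colliander, Keel, Staffilani, Takaoka and Tao on $\mathbb R^3$ [CKSTT], by Ryckman and Vişan on $\mathbb R^4$ [RV], by Ionescu and Pausader on $\mathbb T^3$ [IP], and by Yue on $\mathbb T^4$ [Y]. We use their results in the following form.

**The strong flow.** The strong solutions define a group of maps $\Phi_t:H^1\to H^1$, $t\in\mathbb R$, with $\Phi_t0=0$. Each orbit $t\mapsto\Phi_tf$ belongs to $C(\mathbb R;H^1)$ and solves (NLS). On each ball $B_R=\{f:\|f\|_{H^1}\le R\}$,

$$
\|\Phi_tf-\Phi_tg\|_{H^1}\le L(R)\,\|f-g\|_{H^1}\qquad(f,g\in B_R,\ |t|\le1). \tag{L}
$$

Estimate (L) is the standard stability estimate, and it concerns strong solutions only. Section 3 gives the published statements from which it is read off.

**Theorem 1** (Chen–Holmer–Shen [CHS, Theorem 1.1]). *If $u$ is a weak solution on $I$, then*

$$
u(t)=\Phi_{t-t_0}u(t_0)\qquad\text{for all }t,t_0\in I.
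$$

*In particular, $u\in C(I;H^1)$, and $u$ has all the space-time regularity of the strong solution.*

### Previous results

Uniqueness in the smaller class $C_tH^1_x$ is in [CKSTT, TV] for $\mathbb R^d$. On $\mathbb T^3$ and $\mathbb T^4$ it was proved by Chen and Holmer [CH1, CH2] through the Gross–Pitaevskii hierarchy; see also [CSZ]. Struwe [S] proved that sufficiently regular solutions are unique among weak solutions that obey the energy inequality.

The only earlier proof of Theorem 1 that I know is the one in [CHS]. It has five steps.

1. On tori, a fixed point argument shows that the strong flow propagates smallness of the high frequencies.
2. High–low multilinear estimates in $U^p$–$V^p$ spaces of regularity $-1$, taken from [CH2, CSZ], give $H^{-1}$ stability for data with small high frequencies.
3. Differentiating $\Phi_{t_0-t}u(t)$ gives uniqueness for weak solutions whose high frequencies are uniformly small.
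4. On $\mathbb R^d$, this conditional uniqueness is proved separately, with the endpoint Strichartz estimate.
5. The smallness condition is removed by an energy-defect criterion, the choice of a time of almost maximal energy, and a continuation argument.

### What is new

We keep the differentiation in step 3. We replace steps 1, 2, 4 and 5 by one elementary lemma: *estimate (L) implies the same estimate in the $H^{-1}$ norm, on the whole ball $B_R$.* A weak solution stays in such a ball on compact time intervals, by definition. So there is no smallness condition to introduce, propagate or remove. The argument uses no frequency decomposition, no dispersive estimate at negative regularity, and no information about the energy of the weak solution.

The lemma rests on the classical invariance of the symplectic form. Luo and Zheng [LZ] recently used this invariance to bound the derivative of a frequency-truncated cubic flow on $H^{-1/2}(\mathbb T^3)$, near a compact subset of $H^{1/2}$. Together with new a priori Strichartz estimates, this gave them uniqueness in $C_tH^{1/2}_x$. Our lemma is a finite-difference form of that duality. It needs no truncation, no differentiability of the flow and no compactness, which is why it applies to solutions that are merely bounded in time. The differentiation argument is taken from [CHS]. It is also familiar as the error formula for Lipschitz semigroups [B, Chapter 2].

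The whole proof is in Section 2. Section 4 is an optional complement, which shows that even the uniformity of (L) on bounded sets can be dispensed with.

## 2. The proof

Write $\langle f,g\rangle=\operatorname{Re}\int_\Lambda f\bar g\,dx$, extended to the pairing between $H^{-1}$ and $H^1$. Thus

$$
\|f\|_{H^{-1}}=\sup\{\langle f,\phi\rangle:\|\phi\|_{H^1}=1\}.
$$

By the Sobolev embedding $H^1\subset L^{p+1}$, the vector field $X(f)=i\Delta f-iF(f)$ is continuous from $H^1$ to $H^{-1}$ and bounded on bounded sets. Hence a weak solution satisfies

$$
u(t+h)-u(t)=\int_0^hX(u(t+s))\,ds\quad\text{in }H^{-1} \tag{1}
$$

for all $t,t+h\in I$. By weak continuity, its local $H^1$ bounds hold at every time. The orbits of $\Phi$ also satisfy (1), so they belong to $C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$.

**Lemma 2.** *For every $R>0$ there is a constant $K$ such that*

$$
\|\Phi_tf-\Phi_tg\|_{H^{-1}}\le K\|f-g\|_{H^{-1}}\qquad(f,g\in B_R,\ |t|\le1).
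$$

*Proof.* Below, $C$ denotes constants that depend only on $R$ and $\Lambda$. Fix $|t|\le1$, distinct $f,g\in B_R$, and $\phi$ with $\|\phi\|_{H^1}=1$. Put $\delta=\|f-g\|_{H^1}\le2R$.

We perturb the solution $v(s)=\Phi_sf$ once at time $0$ and once at time $t$:

$$
a(s)=\Phi_sg-v(s),\qquad b(s)=\Phi_{s-t}\big(v(t)+\delta\phi\big)-v(s).
$$

Then $a(0)=g-f$ and $b(t)=\delta\phi$. The four data $f$, $g$, $v(t)$, $v(t)+\delta\phi$ lie in $B_{R'}$, where $R'=(L(R)+2)R$. Set $K=L(R')$. For $s$ between $0$ and $t$, (L) gives

$$
\|a(s)\|_{H^1}\le K\delta,\qquad\|b(s)\|_{H^1}\le K\delta,\qquad\|v(s)\|_{H^1}\le R'. \tag{2}
$$

The functions $v$, $v+a$ and $v+b$ solve (NLS), and $\langle\Delta a,b\rangle=\langle\Delta b,a\rangle$. Therefore

$$
\frac{d}{ds}\langle ia,b\rangle=\langle i\partial_sa,b\rangle-\langle i\partial_sb,a\rangle
=\langle F(v+a)-F(v),b\rangle-\langle F(v+b)-F(v),a\rangle .
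$$

Regard $F$ as a map of $\mathbb R^2$. Taylor's formula gives, pointwise,

$$
F(v+a)-F(v)=F'(v)a+O\big((|v|+|a|)^{p-2}|a|^2\big),
$$

and likewise for $b$. The matrix $F'(z)$ is symmetric, because it is the Hessian of $|z|^{p+1}/(p+1)$. So the terms $\langle F'(v)a,b\rangle$ and $\langle F'(v)b,a\rangle$ cancel. By Hölder's inequality, the embedding $H^1\subset L^{p+1}$ and (2),

$$
\Big|\frac{d}{ds}\langle ia,b\rangle\Big|\le C\int_\Lambda(|v|+|a|+|b|)^{p-2}(|a|+|b|)^3\,dx\le C\delta^3 .
$$

Integrating between $0$ and $t$, we obtain

$$
\delta\,\langle ia(t),\phi\rangle\le\langle i(g-f),b(0)\rangle+C\delta^3\le K\delta\,\|f-g\|_{H^{-1}}+C\delta^3 .
$$

Divide by $\delta$ and take the supremum over $\phi$. For all $f,g\in B_R$ this gives

$$
\|\Phi_tf-\Phi_tg\|_{H^{-1}}\le K\|f-g\|_{H^{-1}}+C\|f-g\|_{H^1}^2 . \tag{3}
$$

The segment from $f$ to $g$ lies in $B_R$. Cut it into $n$ equal pieces, apply (3) to each piece, and add:

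$$
\|\Phi_tf-\Phi_tg\|_{H^{-1}}\le K\|f-g\|_{H^{-1}}+\frac Cn\|f-g\|_{H^1}^2 .
$$

Let $n\to\infty$. ∎

*Proof of Theorem 1.* Let $J\subset I$ be a compact interval of length at most $1$, and let $t_0\in J$. By the group property, it suffices to show that

$$
y(t)=\Phi_{t_0-t}u(t)
$$

is constant on $J$. Since $u$ is bounded in $H^1$ on $J$, (L) gives an $R$ such that $\Phi_su(t)\in B_R$ for all $t\in J$ and $|s|\le1$.

For $t,t+h\in J$, write $y(t)=\Phi_{t_0-t-h}\Phi_hu(t)$. Lemma 2 and (1) give

$$
\begin{aligned}
\|y(t+h)-y(t)\|_{H^{-1}}&\le K\|u(t+h)-\Phi_hu(t)\|_{H^{-1}}\\
&=K\Big\|\int_0^hX(u(t+s))\,ds-\int_0^hX(\Phi_su(t))\,ds\Big\|_{H^{-1}} .
\end{aligned}
$$

Since $X$ is bounded on $B_R$, the right side is $O(|h|)$ uniformly in $t$. Thus $y:J\to H^{-1}$ is Lipschitz.

For almost every $t$, the first integral equals $hX(u(t))+o(|h|)$, by the Lebesgue differentiation theorem. For every $t$, the second integral also equals $hX(u(t))+o(|h|)$, because its integrand is continuous in $s$. Hence $y'=0$ almost everywhere, and $y$ is constant. ∎

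## 3. Sources for (L)

Nothing in this section is new. Each of the four global existence theorems was proved by bounding a space-time norm of the solution in terms of the size of the data. Estimate (L) is that bound combined with the usual perturbation theory.

**Tori.** Let $J=(-2,2)$. The papers [IP] and [Y] use a space-time norm $Z(J)$, whose definition we do not need. They establish the following statements for strong solutions $v$.

* *Uniform bound* ([IP, Theorem 6.1 and the definitions preceding it]; [Y, Section 7]). If $v(0)\in B_R$, then
$$\|v\|_{Z(J)}+\|v\|_{L^\infty(J;H^1)}\le M(R).$$
The second term is controlled by conservation of mass and energy.

* *Stability* ([IP, Proposition 3.4]; [Y, Section 4]; we take the error term there to be zero). Suppose that $\|v\|_{Z(J)}+\|v\|_{L^\infty(J;H^1)}\le M$ and $\|g-v(0)\|_{H^1}\le\varepsilon<\varepsilon_1(M)$. Then
$$\sup_{t\in J}\|\Phi_tg-v(t)\|_{H^1}\le C(M)\,\varepsilon.$$

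Together they give (L) whenever $\|f-g\|_{H^1}<\varepsilon_1(M(R))$. Subdividing the segment from $f$ to $g$ gives (L) on all of $B_R$.

**Euclidean space.** Put $q=\frac{2(d+2)}{d-2}$ and $r=\frac{2(d+2)}d$. Theorem 1.1 of [CKSTT] and Theorem 1.1 of [RV] bound the $L^q(\mathbb R\times\mathbb R^d)$ norm of a strong solution in terms of its energy. We recall the standard passage to (L).

On a time interval $J$, let $\|w\|_W=\|w\|_{L^q_{t,x}}+\|w\|_{L^r_tW^{1,r}_x}$. For strong solutions with $H^1$ data, this norm is finite on compact intervals by the local theory [CW]. For $t_*\in J$, the non-endpoint Strichartz estimates and Sobolev embedding give

$$
\|w\|_{L^\infty_tH^1_x}+\|w\|_W\lesssim\|w(t_*)\|_{H^1}+\|(i\partial_t+\Delta)w\|_{L^{r'}_tW^{1,r'}_x}. \tag{4}
$$

Since $\frac1{r'}=\frac{p-1}q+\frac1r$, Hölder's inequality gives

$$
\|F(v)\|_{L^{r'}_tW^{1,r'}_x}\lesssim\|v\|_{L^q_{t,x}}^{p-1}\|v\|_W, \tag{5}
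$$

$$
\|F(v)-F(\tilde v)\|_{L^{r'}_tW^{1,r'}_x}\lesssim(\|v\|_W+\|\tilde v\|_W)^{p-1}\|v-\tilde v\|_W. \tag{6}
$$

Let $v,\tilde v$ be strong solutions with data in $B_R$. Split $[-1,1]$ into $O_R(1)$ intervals on which their $L^q_{t,x}$ norms are small. Then (4) and (5) bound their $W$ norms on $[-1,1]$ by $C(R)$.

Split again into $O_R(1)$ intervals on which their $W$ norms are small. On each of these, (4) and (6) give

$$
\|v-\tilde v\|_{L^\infty_tH^1_x}\lesssim\|v(t_*)-\tilde v(t_*)\|_{H^1}.
$$

Iterating over the intervals yields (L).

## 4. Complement: the uniform bounds are only a convenience

This section is not needed for Theorem 1. The proof in [CHS] uses the global existence of strong solutions but not their uniform space-time bounds. Our argument can also do without those bounds, at the cost of one use of Baire's theorem. It then needs only global existence and the following property, which the contraction mapping proof of local existence provides [CW, HTT, KV].

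**(L$_{\rm loc}$)** Every $f_0\in H^1$ has a neighbourhood $U$ and constants $\tau,L>0$ such that $\Phi_t:U\to H^1$ is $L$-Lipschitz for $|t|\le\tau$.

**Proposition 3.** *The conclusion of Theorem 1 still follows if (L) is replaced by* (L$_{\rm loc}$).

*Proof.* Let $u$ be a weak solution on $I$. Call a time *regular* if $u$ coincides with an orbit of $\Phi$ near that time. On an interval of regular times, $\Phi_{-t}u(t)$ is locally constant, hence constant. So it suffices to show that the relatively closed set $S\subset I$ of non-regular times is empty.

Fix $f_0\in H^1$. By (L$_{\rm loc}$) and the continuity of orbits, $\Phi_tf\to f_0$ in $H^1$ as $(t,f)\to(0,f_0)$.

The proof of Lemma 2 needs a bound on $\Phi_sf$, and it needs the Lipschitz estimate only for the pairs $(f,g)$ and $(\Phi_tf,\Phi_tf+\delta\phi)$. Hence the lemma holds for $f,g$ in a small ball about $f_0$ and small $|t|$. The proof of Theorem 1 applies the lemma only to the pairs $(u(t+h),\Phi_hu(t))$. Applying that proof on short intervals, we find a neighbourhood $V$ of $f_0$ such that

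$$
u(J)\subset V\ \Longrightarrow\ J\cap S=\emptyset\qquad\text{for every open interval }J\subset I. \tag{7}
$$

Choose a closed ball $D$ of positive radius about $f_0$, and $\sigma>0$, such that $\Phi_tD\subset V$ for $|t|\le\sigma$. Since $H^1$ is separable, countably many such balls $D_n$ cover it. Let $V_n$ and $\sigma_n$ be the corresponding neighbourhoods and times.

Suppose that $S\ne\emptyset$. The sets $\{t\in S:u(t)\in D_n\}$ cover $S$. They are closed in $S$, because $u$ is weakly continuous and $D_n$ is weakly closed. By Baire's theorem there are an index $n$ and an open interval $J\subset I$ such that

$$
S\cap J\ne\emptyset,\qquad u(S\cap J)\subset D_n\subset V_n.
$$

Shrinking $J$ about a point of $S$, we may assume that $|J|\le\sigma_n$.

Given $t\in J\setminus S$, choose $s\in S\cap J$ with no point of $S$ strictly between $s$ and $t$. From $t$ up to $s$, the solution $u$ follows a single global orbit. By weak continuity it agrees with that orbit at $s$ as well. Hence $u(t)=\Phi_{t-s}u(s)\in V_n$.

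Thus $u(J)\subset V_n$, which contradicts (7). ∎

## References

[B] A. Bressan, *Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.

[CW] T. Cazenave and F. Weissler, The Cauchy problem for the critical nonlinear Schrödinger equation in $H^s$, *Nonlinear Anal.* 14 (1990), 807–836.

[CH1] X. Chen and J. Holmer, The derivation of the $\mathbb T^3$ energy-critical NLS from quantum many-body dynamics, *Invent. Math.* 217 (2019), 433–547.

[CH2] X. Chen and J. Holmer, Unconditional uniqueness for the energy-critical nonlinear Schrödinger equation on $\mathbb T^4$, *Forum Math. Pi* 10 (2022).

[CHS] X. Chen, J. Holmer and S. Shen, Uniqueness of global weak solutions for the defocusing energy-critical NLS, arXiv:2611.14175.

[CSZ] X. Chen, S. Shen and Z. Zhang, The unconditional uniqueness for the energy-supercritical NLS, *Ann. PDE* 8 (2022).

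[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schrödinger equation in $\mathbb R^3$, *Ann. of Math.* 167 (2008), 767–865.

[HTT] S. Herr, D. Tataru and N. Tzvetkov, Global well-posedness of the energy-critical nonlinear Schrödinger equation with small initial data in $H^1(\mathbb T^3)$, *Duke Math. J.* 159 (2011), 329–349.

[IP] A. D. Ionescu and B. Pausader, The energy-critical defocusing NLS on $\mathbb T^3$, *Duke Math. J.* 161 (2012), 1581–1612. Numbering as in arXiv:1102.5771.

[KV] R. Killip and M. Vişan, Scale invariant Strichartz estimates on tori and applications, *Math. Res. Lett.* 23 (2016), 445–472.

[LZ] Y. Luo and J. Zheng, Unconditional uniqueness for the cubic nonlinear Schrödinger equation in $H^{1/2}(\mathbb T^3)$, arXiv:2610.34733.

[RV] E. Ryckman and M. Vişan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schrödinger equation in $\mathbb R^{1+4}$, *Amer. J. Math.* 129 (2007), 1–60.

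[S] M. Struwe, On uniqueness and stability for supercritical nonlinear wave and Schrödinger equations, *Int. Math. Res. Not.* (2006).

[TV] T. Tao and M. Vişan, Stability of energy-critical nonlinear Schrödinger equations in high dimensions, *Electron. J. Differential Equations* 2005, No. 118, 1–28.

[Y] H. Yue, Global well-posedness of the energy-critical nonlinear Schrödinger equation on $\mathbb T^4$, arXiv:1805.09816; published in *J. Differential Equations* 280 (2021), 754–804. Title and numbering as in the arXiv version.
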